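# Limit shapes of the higher-order rational solitons of the (2+1)-dimensional KP equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Darboux transformation produces $N$-th order rational solutions of the KP-I equation whose lumps form triangles, pentagons and heptagons. We determine these patterns as $N\to\infty$. The energy of the solution, suitably rescaled, converges to a probability measure, which is also the limiting zero distribution of the Adler–Moser polynomials. Its density is locally bounded, and on an open dense set it equals twice a Bergman kernel. When only the $m$-th parameter is excited, we find the support exactly for every $m$. It is star-shaped, it has no holes, and its farthest points are $2m+1$ explicit corners of angle $2\pi/5$. For the limiting distribution, this answers two questions left open by Balogh, Bertola and Bothner.

**Keywords.** KP-I equation; generalized Darboux transformation; lumps; rogue waves; Yablonskii–Vorob'ev hierarchy

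## 1. Introduction

The KP-I equation
$$(u_t+6uu_x+u_{xxx})_x-3u_{yy}=0\tag{1}$$
has smooth rational solitons called lumps. A large family of multi-lump solutions comes from the rogue waves of the focusing NLS equation [1]. Wen and Yan [2] built this family by a generalized Darboux transformation (DT). For orders $N\le4$ they observed that the parameters arrange the lumps into triangles, pentagons and heptagons.

For fixed $N$ these patterns are now understood. As the parameters grow, the lumps approach the zeros of an Adler–Moser polynomial. With one large parameter, this polynomial belongs to the Yablonskii–Vorob'ev hierarchy [3–6].

The shape of the zero set for large $N$ is a separate problem, first explored numerically by Clarkson and Mansfield [7]. Buckingham and Miller [8] and Bertola and Bothner [9] solved the triangular case. For the higher members, Balogh, Bertola and Bothner [10] confined the zeros to a compact region bounded by some branches of an explicit real-analytic locus. They could not decide which branches occur, or whether the apparent vertices lie on the boundary, and they did not obtain the distribution inside. For the waves themselves, Bilman and Miller [11] found the far-field large-order asymptotics when all parameters vanish.

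In this paper the order and the parameters tend to infinity together. Theorem 1 proves that a limiting distribution exists. Theorem 2 gives its density. Theorem 3, the main result, determines the pattern for every member of the hierarchy.

Several ideas are borrowed. Passing from three linearly dependent holomorphic functions to a triple of subharmonic functions follows Eremenko and Sodin [12]. Harmonic maps to trees appear as WKB limits in [13]. Our limit problem is the segregation problem of [14–16], with two singular points. The explicit phase in Sec. 3 is that of [10] in other variables, and the candidate vertices and the angle $2\pi/5$ are also noted there.

Sec. 2 treats arbitrary parameters, Sec. 3 treats the polygonal patterns, and Sec. 4 concludes.

## 2. Large-order limit of the rational solitons of the (2+1)-D KP equation

### 2.1 Lax pair and Darboux transformation

If $ip_y-p_{xx}-2|p|^2p=0$ and $p_t+4p_{xxx}+24|p|^2p_x=0$, then $u=2|p|^2$ solves (1). The Lax system is
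$$\varphi_x=U\varphi,\quad U=\begin{pmatrix}-i\lambda&ip\\ ip^*&i\lambda\end{pmatrix},\qquad \varphi_y=-2\lambda U\varphi+\begin{pmatrix}-i|p|^2&p_x\\-p_x^*&i|p|^2\end{pmatrix}\varphi,$$
together with the $t$-part given in [2]. We take the seed $p_0=e^{-2iy}$. The wave number $a$ of [2] is restored by $(x,y)\mapsto(x+2ay+12a^2t,\ y+12at)$.

Put $\lambda=i(1+z^2)/(1-z^2)$ with $|z|<1$. Up to a constant, the eigenfunction whose Taylor coefficients are used in [2] is
$$\varphi=\frac{e^{-iy\sigma_3}}{\sqrt{1-z^2}}\,E\begin{pmatrix}e^{Q}\\e^{-Q}\end{pmatrix},\qquad E=\frac12\begin{pmatrix}1+z&1-z\\ i(1-z)&i(1+z)\end{pmatrix},$$
$$Q=\frac{2z}{1-z^2}\Big[x-2\lambda y+(16\lambda^2-8)t+\sum_{l=1}^m d_l(\lambda-i)^l\Big].\tag{2}$$
Here $d_l=b_l+ic_l$ are the parameters of [2], and $\varphi$ is even in $z$.

We write the DT as an iteration [17]. Set $T_0=I$ and
$$\varphi_j=(z^{-2j}T_j\varphi)|_{z=0},\quad T_{j+1}=(I-\Pi_j+z^2\Pi_j)T_j,\quad p_{j+1}=p_j-4i(\Pi_j)_{12},\tag{3}$$
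where $\Pi_j$ is the orthogonal projector onto $\varphi_j$. We have $\varphi_j\neq0$, because $z^{2j}T_j^{-1}$ is a polynomial and $\varphi|_{z=0}\ne0$. The matrix $(\lambda+i)^{N+1}T_{N+1}$ is the $(1,N)$-fold Darboux matrix of [2]. The $N$-th order solution is $u_N=2|p|^2$ with $p=p_{N+1}$.

The Lax equations at $\lambda=i$ give
$$\partial_x^2\log\|\varphi_j\|^2=|p_{j+1}|^2-|p_j|^2,\qquad \partial_y\log\|\varphi_j\|^2=\frac{4\operatorname{Im}(\varphi_j^\dagger\partial_x\varphi_j)}{\|\varphi_j\|^2}.\tag{4}$$
Since $\|\varphi_0\|$ is constant,
$$u_N=2+2\ell_{xx},\qquad \ell=\log\tau_N,\qquad\tau_N=\prod_{j=1}^N\|\varphi_j\|^2 .$$
With $\partial_t$ taken at fixed $x-24t$, we also have
$$4|p_x|^2-2(|p|^2-1)^2=4\ell_{xx}+\ell_{yy}+\ell_{xxxx},\tag{5}$$
$$(u_N-2)^2=2(4\ell_{xx}+\ell_{yy})-\tfrac23(\ell_{xxxx}+\ell_{xt}).\tag{6}$$
Indeed, $\partial_x^2$ of (5) is the NLS identity $(|p|^2)_{yy}=(4|p_x|^2-2|p|^4-(|p|^2)_{xx})_{xx}$, and $\partial_x^2$ of (6) is (1). The vectors $e^{iy\sigma_3}\varphi_j$ are rational. By (4), both sides of (5) and (6) are therefore rational functions vanishing at $x=\infty$.

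### 2.2 An estimate for the generalized Darboux matrix

Formula (3) defines $\varphi_j$ and $\tau_N$ for any odd holomorphic function $Q$ on the unit disc. Fix $j\ge1$ and put $L=2j-1$.

The matrix $M=z^{-1}T_je^{-iy\sigma_3}E$ is a polynomial. It is unitary on $|z|=1$, and it satisfies $\det M=iz^L$ and $M(-z)=-M(z)\sigma_1$. Let $v_1,v_2$ be the columns of $\Psi=Me^{Q\sigma_3}$, and put
$$v_3=v_1+v_2=z^L(\varphi_j+O(z)),\qquad a_i=|z|^{-L/2}\|v_i\|.$$
Then $a_ia_l\ge1$ for $i\ne l$, and the largest $a_i$ is at most twice the next largest. Define the tripod
$$\mathbb Y=\{(-\rho,\rho,\rho),\ (\rho,-\rho,\rho),\ (\rho,\rho,-\rho):\ \rho\ge0\}.$$

**Lemma 1.** *Suppose $|Q'(z)|\le K|1-z^2|^{-n}$ with $K\ge L+3$. Then, for $0<|z|<1$, the point $(\log a_1,\log a_2,\log a_3)$ lies within $C\log K$ of $\mathbb Y$. The constant $C$ depends only on $n$.*

*Proof.* Use the Hilbert–Schmidt norm for $\Psi$, and put
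$$\delta=\frac{|z|^L}{\|v_1\|\|v_2\|},\qquad e^{\Lambda}=\frac{\|v_3\|}{\delta\|\Psi\|}=\frac{a_1a_2a_3}{(a_1^2+a_2^2)^{1/2}}.$$
It suffices to prove $e^\Lambda\le K^C$, since this bounds the product of the two smallest $a_i$. For $|z|\ge1-1/(2L)$ we have $\delta\ge|z|^L\ge\frac12$, so $e^\Lambda\le2\sqrt2$. From now on let $|z|\le1-1/(2L)$.

The matrix $(v_1,z^{-L}v_3)$ is holomorphic with determinant $i$. Hence $\Lambda$ is smooth, and the only singularity of
$$A=\Psi'\Psi^{-1}=M'M^{-1}+Q'M\sigma_3M^{-1}$$
is a simple pole at $0$. On the unit circle $\|M'\|\le L+3$. The maximum principle for $z(1-z^2)^nA$ then gives $\|A\|\le K^C/|z|$.

For $X=v_1$ or $X=\Psi$, put $\varrho=XX^\dagger/\|X\|^2$. Then
$$\Delta\log\|X\|=2\big(\operatorname{tr}(\varrho A^\dagger A)-|\operatorname{tr}(\varrho A)|^2\big).$$
For $X=\Psi$, the matrix $\varrho$ is a convex combination of the projectors onto $v_1$ and $v_2$. These projectors differ by $2\delta$ in trace norm. Since $\log\|v_2\|$ and $\log\|z^{-L}v_3\|$ are subharmonic, $\Delta\Lambda\ge-12\|A\|^2\delta$.

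Choose $\rho=K^{-C}$ so that $|Q|\le1$ for $|z|\le\rho$. There the Schwarz lemma gives
$$\|v_3\|/\|\Psi\|\le|z|^{-L}\|v_3\|^2\le4e^2(|z|/\rho^2)^L.$$
This ratio never exceeds $\sqrt2$, so it is at most $K^C|z|$ everywhere. Consequently
$$\Delta\Lambda\ge-K^Ce^{-\Lambda}/|z|.$$
The function $\Lambda+|z|$ has no maximum at $0$. At any other interior maximum $\Delta\Lambda\le-1/|z|$, and so $e^\Lambda\le K^C$. ∎

### 2.3 The limit problem

A *tripod map* is a continuous map $f=(f_1,f_2,f_3)$ from a plane domain to $\mathbb Y$ with subharmonic components. Where $f\neq0$ the components are harmonic, because each is the negative of another.

**Lemma 2** (cf. [15]). *If $f,\hat f$ are tripod maps, then $d=\max_i|f_i-\hat f_i|$ is subharmonic.*

*Proof.* Only points with $d>0$ need checking. By symmetry, assume that at such a point $f$ is at least as far from the origin as $\hat f$, and that $f_1<0$. Nearby, $d=\hat f_1-f_1$ with $f_1$ harmonic. ∎

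Let $\theta(k)$ be a nonzero odd polynomial and let $s>0$. Problem $\mathrm P(\theta,s)$ asks for a tripod map on $\mathbb C\setminus\{0\}$ such that
$$f_3-s\log|k|=O(1)\quad(k\to0),\qquad f_1-\operatorname{Re}\theta\to0,\quad f_2+\operatorname{Re}\theta\to0\quad(k\to\infty).$$
By Lemma 2 it has at most one solution. We define
$$\gamma(\theta,s)=\lim_{k\to0}(f_3-s\log|k|),\qquad F(\theta)=2\int_0^1\gamma(\theta,s)\,ds .$$

**Lemma 3.** *Problem $\mathrm P(\theta,s)$ is solvable for $0<s\le1$. Suppose that $Q_N$ satisfies the hypothesis of Lemma 1 with $n$ fixed and $\log K=o(N)$. Suppose also that $R=R_N\to\infty$ and $\theta_N(k):=Q_N(k/R)/N\to\theta(k)$ locally uniformly. Then*
$$N^{-2}\log\tau_N-\log R\to F(\theta).$$

*Proof.* Such sequences exist, for example $Q_N=N\theta(Nz)$. Take any $j=j_N\le N$ with $s_N=L/(2N)\to s\in[0,1]$. Put $f_i^N(k)=N^{-1}\log a_i(k/R)$. Then $f_2^N(k)=f_1^N(-k)$, and
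$$f_1^N=\operatorname{Re}\theta_N+g_N-s_N\log|k|,\qquad f_3^N=\tilde g_N+s_N\log|k|.$$
The functions $g_N,\tilde g_N$ are subharmonic in $|k|<R$ and satisfy
$$g_N+\tilde g_N+\operatorname{Re}\theta_N\ge0,\qquad \tilde g_N(0)=N^{-1}\log\|\varphi_j\|-s_N\log R.\tag{7}$$
We pass to subsequences freely, using the compactness of subharmonic functions [18, Thm. 4.1.9].

*Compactness.* The circular mean of $g_N-s_N\log|k|$ is nonnegative, and this function vanishes on $|k|=R$. So the Riesz mass of $g_N$ is at most $s_N$. Let $C_N\ge0$ be the mean of $g_N$ on $|k|=1$. Green's representation gives
$$g_N-C_N\le s_N\log(1+|k|)+O(|k|/R).$$
Thus $g_N-C_N\to g_0$ in $L^1_{\rm loc}$, and the mean of $|g_0|$ on $|k|=\rho$ is $O(\log\rho)$.

If $C_N\to\infty$, then $f_1^N,f_2^N\to+\infty$ a.e., and Lemma 1 forces $f_1^N-f_2^N\to0$. This gives $2\operatorname{Re}\theta=g_0(-k)-g_0(k)$, contrary to the growth of $\theta$. So $C_N$ is bounded.

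Since $f_3^N\le\max(f_1^N,f_2^N)+o(1)$, the functions $\tilde g_N$ are locally bounded above. By (7), $\tilde g_N(0)$ is bounded. We obtain subharmonic limits $g,\tilde g,f_i$.

*Continuity.* By Lemma 1, $f\in\mathbb Y$ a.e. Hence $f_1+f_2\ge0$ and $f_1+f_2+f_3=\max(f_1,f_2)$ a.e. Subharmonic functions are pointwise limits of their averages, so these relations and their permutations hold everywhere. Therefore $f\in\mathbb Y$ everywhere. Also $f_3=-\min(f_1,f_2)$ is both upper and lower semicontinuous, and the same holds for $f_1,f_2$.

*Behaviour at infinity.* Put $\psi=f_1-\operatorname{Re}\theta$. It is bounded above for $|k|\ge1$, and $\psi(k)+\psi(-k)\ge0$. So $\psi$ is bounded there and extends subharmonically to $\infty$.

Wherever $|\operatorname{Re}\theta|>\sup|\psi|$, one of $f_1,f_2$ is negative, so $\psi(k)+\psi(-k)=0$. This holds on a fraction tending to one of large circles. Hence the circular means of $\psi$ tend to $0$, which gives $\limsup\psi=0$. Since $\psi(k)\ge-\psi(-k)$, we get $\psi\to0$.

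*Behaviour at zero.* Let $s>0$. By (7), $\tilde g$ is bounded near $0$, so $f$ solves $\mathrm P(\theta,s)$. Near $0$ we have $f_1=-f_3$, so $\tilde g(0)=\gamma=-g(0)$. Now $\limsup\tilde g_N(0)\le\gamma$ and $\limsup g_N(0)\le-\gamma$, and (7) yields $\tilde g_N(0)\to\gamma$. By uniqueness, this holds along the full sequence.

Finally, $N^{-2}\log\tau_N-\log R$ is $2/N$ times the sum of the values $\tilde g_N(0)$ over $j=1,\dots,N$. Dominated convergence completes the proof. ∎

The proof applies to every convergent sequence $(\theta_N,s_N)$. A diagonal argument therefore shows that $F$ is continuous and that the convergence is locally uniform in $\theta$. It also shows that $\gamma$ and $\sup_{|k|\ge1}|f_1-\operatorname{Re}\theta|$ are bounded for $s\le1$, locally uniformly in $\theta$.

Replacing $f(k)$ by $f(ak)$ gives the scaling law
$$F(\theta(a\,\cdot))=F(\theta)+\log|a|,\qquad a\in\mathbb C\setminus\{0\}.\tag{8}$$

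### 2.4 The limiting distribution of the lumps

Let $R\to\infty$ with $\log R=o(N)$. The growth of $R$ may be arbitrarily slow. Introduce the scaling
$$x-24t-2iy=\tfrac12NR\,\xi,\qquad t=NR^3\,\tilde t,\qquad d_l=NR^{2l+1}\tilde d_l .\tag{9}$$
Then (2) satisfies the hypotheses of Lemma 3 with
$$\theta=\xi k-128\,\tilde t\,k^3+2\sum_{l=1}^m(2i)^l\tilde d_l\,k^{2l+1}.$$
We assume that $\theta$ has degree $r\ge3$.

The Adler–Moser polynomials [19] are $W_n(\theta)=\operatorname{Wr}(h_1,h_3,\dots,h_{2n-1})$, where $e^\theta=\sum h_lk^l$. The Wronskian is taken with respect to the coefficient of $k$.

**Theorem 1.** *The distribution $\mu=\frac1{2\pi}\Delta_\xi F$ is a probability measure on the $\xi$-plane. As $N\to\infty$:*

*(a) $N^{-2}\log\tau_N-\log R\to F$, locally uniformly in $\xi$, $\tilde t$ and the $\tilde d_l$.*

*(b) In the sense of distributions in the variables (9),*
$$\frac{2|p_x|^2-(|p|^2-1)^2}{2\pi N^2}\,dx\,dy\to\mu\quad\text{for each }\tilde t,\qquad\frac{(u_N-2)^2}{8\pi N^2}\,dx\,dy\,d\tilde t\to\mu\,d\tilde t .$$

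*(c) The normalized counting measure of the zeros of $\xi\mapsto W_N(N\theta)$ converges weakly to $\mu$.*

Each lump contributes $16\pi$ to $\iint(u-2)^2\,dx\,dy$. So $\mu$ describes how the $N(N+1)/2$ lumps are distributed.

*Proof.* Part (a) is Lemma 3. Part (b) follows from (a), (5) and (6). Indeed $(4\ell_{xx}+\ell_{yy})\,dx\,dy=2\Delta_\xi\ell\,d^2\xi$, while $\ell_{xxxx}$ and $\ell_{xt}$ carry extra factors $(NR)^{-2}$ and $R^{-2}$.

For (c), evaluate all $h_l$ and $W_n$ at $N\theta$, and let $\partial$ denote the derivative in $N\xi$. Define monic polynomials $P_n$ of degree $n$ by
$$P_n(k)e^{N\theta}=\frac{\operatorname{Wr}(h_1,\dots,h_{2n-1},e^{N\theta})}{W_n}=(\partial-\omega_n)\cdots(\partial-\omega_1)e^{N\theta},\qquad\omega_l=\partial\log\frac{W_l}{W_{l-1}}.$$
The odd part in $k$ of this expression begins with $k^{2n+1}W_{n+1}/W_n$.

Exclude those $\xi$ for which $N\xi$ is within $1/N$ of a zero of $W_1,\dots,W_N$. The excluded set has area $O(1/N)$. Off this set, $|\omega_l|\le2N^3$ on a disc of radius $1/(2N)$. Cauchy estimates on $N$ nested discs give
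$$|k^{-n}P_n-1|\le(1+4N^3/|k|)^N-1\qquad(n\le N).$$

Take $R=N^5$ and $Q=N\theta(Rz)$. Let $\tilde M$ have rows $R^{-n}(P_n(Rz),-P_n(-Rz))$ for $n=j,j-1$. Then
$$\tilde M\begin{pmatrix}e^Q\\e^{-Q}\end{pmatrix}=z^L\begin{pmatrix}0\\2R^jW_j/W_{j-1}\end{pmatrix}+O(z^{L+1}).$$
Comparing degrees gives $\det\tilde M=\pm2z^L$. Thus $\tilde MM^{-1}$ is holomorphic in the disc, with determinant of modulus $2$.

On $|z|=1$, $\tilde M/\sqrt2$ is unitary up to $O(1/N)$. So $\tilde MM^{-1}$ and its inverse have norm at most $2$ at $z=0$. Hence $\|\varphi_j\|\asymp R^j|W_j/W_{j-1}|$, and
$$\log\tau_N=2\log|W_N|+N(N+1)\log R+O(N).$$
By Lemma 3, $2N^{-2}\log|W_N|\to F$ locally in measure. Up to additive constants, these logarithmic potentials of bounded mass are precompact in $L^1_{\rm loc}$. So they converge in $L^1_{\rm loc}$, their Laplacians converge, and $\mu\ge0$.

By (8), $F=\log|\xi|+O(1)$ at infinity. Therefore $\mu$ has mass one. ∎

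### 2.5 The density of the limiting distribution

The functions $\max(-f_i,0)$ are locally bounded and subharmonic, so they lie in $H^1_{\rm loc}$. Conti, Terracini and Verzini [14] proved that the Dirichlet energy has a minimizer among nonnegative triples with pairwise products zero and given trace. They also proved that each component of a minimizer, minus the other two, is superharmonic. So a minimizer defines a tripod map.

By Lemma 2, $f$ is therefore the minimizer on each smooth compact subdomain, as in [15]. Inner variations show that $(\partial_kf_i)^2$, which does not depend on $i$, is holomorphic (cf. [16]). It is even by uniqueness, and it grows polynomially by Caccioppoli's inequality. Hence
$$(2k\,\partial_kf_i)^2=\mathcal P(k^2),\qquad\mathcal P\text{ a polynomial},\qquad\mathcal P(0)=s^2.$$

Let $\mathcal C$ be the compact Riemann surface of $\sqrt{\mathcal P(\kappa)}$, where $\kappa=k^2$. Choose a basis of holomorphic differentials on $\mathcal C$, orthonormal for $\frac i2\int\omega\wedge\bar\omega$. Write them as $(\alpha_n+o(1))\,d(1/k)$ at $\infty$. Then $\mathcal K=\sum|\alpha_n|^2$ is the Bergman kernel at $\infty$. It is positive exactly when the genus is positive.

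**Theorem 2.** *The measure $\mu$ has a locally bounded density. Take $s=1$, and consider the open dense set of $\xi$ on which the number of distinct zeros of $\mathcal P$ is locally constant. Almost everywhere on this set, the density equals $2\mathcal K$.*

*Proof.* Constants below are locally uniform in $\xi$.

*Expansion at infinity.* For large $k$ in a sector where $|\operatorname{Re}\theta|\asymp|k|^r$, the function $f_1-\operatorname{Re}\theta$ is bounded and harmonic. So $2\partial_kf_1=\theta'+O(1/k)$ in a smaller sector. Hence $\mathcal P$ has degree $r$ and bounded coefficients, and $|\nabla f_3|\ge1$ outside a fixed disc.

Also $f_3\ge-C$ there. Following a descending gradient line shows that $\{f_3<0\}$ lies in a fixed disc $|k|<\rho_0$. Outside this disc,
$$f_1=-f_2=\operatorname{Re}\Big(\theta+\sum_{l\ge1}H_lk^{-l}\Big),\qquad|H_l|\le s\rho_0^{\,l}.$$
The bound holds because $g$ has Riesz mass at most $s$.

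*Lipschitz dependence.* Compare two solutions whose parameters differ by $(\delta\xi,\delta s)$. By Lemma 2, $d+|\delta s|\log|k|$ is subharmonic, including at $0$. Let $D(\rho)$ be the maximum of $|\operatorname{Re}\sum\delta H_lk^{-l}|$ on $|k|=\rho$. The maximum principle and the Schwarz lemma give
$$D(\rho_0)\le D(4\rho_0)+C(|\delta\xi|+|\delta s|),\qquad D(4\rho_0)\le\tfrac12D(\rho_0).$$
So $f$, $\gamma$ and the $H_l$ are locally Lipschitz in $(\xi,s)$.

*The derivative of $F$.* Let $J=\int|\nabla f_1|^2$ over an annulus $\epsilon<|k|<2\rho_0$, with $\epsilon$ small. Let $v$ denote the harmonic function $f_3$ near the inner circle and $f_1$ near the outer circle. Green's formula gives $J=\oint v\,\partial_nv$.

Modify each of two nearby solutions by a cutoff at the boundary, and use it as a competitor for the other. Minimality then gives $dJ=2\oint\partial_nv\,dv$, where the differentials act on $(\xi,s)$. Hence $\oint(\partial_nv\,dv-v\,\partial_n dv)=0$. With $\theta=\sum\theta_lk^l$, this reads
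$$s\,d\gamma-\gamma\,ds=\operatorname{Re}\sum l(\theta_l\,dH_l-H_l\,d\theta_l).$$
Thus $\mathcal F=s\gamma-\operatorname{Re}\sum l\theta_lH_l$ satisfies $d\mathcal F=2\gamma\,ds-2\operatorname{Re}(H_1d\xi)$. Since $\mathcal F\to0$ as $s\to0$, we have $\mathcal F=F$ at $s=1$. Therefore
$$\mu=-\frac2\pi\,\partial_{\bar\xi}H_1\;d^2\xi,\tag{10}$$
and this density is locally bounded.

*The formula.* Put $\Omega=\sqrt{\mathcal P}\,d\kappa/(2\kappa)$. In a local coordinate $Z=\int\Omega$, the function $\max_if_i$ depends only on $\operatorname{Re}Z$. It is convex, has slope $\pm1$, and is harmonic where positive. So it equals $|\operatorname{Re}Z-{\rm const}|$. Hence $\operatorname{Re}\Omega$ has a single-valued primitive on $\mathcal C$, and the periods of $\Omega$ are imaginary.

On the stated open set, write $\mathcal P=\mathcal P_1\mathcal P_2^2$ with $\mathcal P_1$ monic and squarefree. Both factors are locally Lipschitz in $\xi$. Any $\xi$- or $\bar\xi$-derivative of $\mathcal P$ is divisible by $\kappa\mathcal P_2$. So $\omega=\partial_{\bar\xi}\Omega$ is holomorphic on $\mathcal C$, and $\partial_\xi\Omega=d(k+O(1/k))$ has a pole only at $\infty$.

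The period condition makes $\partial_\xi\Omega+\bar\omega$ exact. Its primitive is $k+O(1)$ at $\infty$. Stokes' theorem gives
$$\int_{\mathcal C}\bar\omega\wedge\omega'=-2\pi i\alpha$$
for every holomorphic $\omega'=(\alpha+o(1))\,d(1/k)$. Taking $\omega'$ from the basis gives $\|\omega\|^2=\pi^2\mathcal K$. Taking $\omega'=\omega$ gives $\|\omega\|^2=-\pi\partial_{\bar\xi}H_1$. Now apply (10). ∎

## 3. The triangle, pentagon, heptagon and higher patterns

### 3.1 The phase function and the limit shape

Let $\theta=\xi k+\theta_rk^r$ with $r=2m+1$, and put $e_l=4^{-l}\binom{2l}l$. By (8), a rotation and dilation of the $\xi$-plane reduce to the case $\theta_r=(-1)^{m+1}/(re_m)$.

Let $q$ be a root of $\xi q=s+q^r$, and put
$$\beta=q^r/s,\qquad c=(1-\tfrac1r)(1+\beta),\qquad\zeta=1-w^2=-k^2/q^2,$$
$$G(\zeta)=\frac1{re_m}\sum_{l=0}^me_l\zeta^{m-l},\qquad S=1+\beta-r\beta G,$$
$$\phi=(1+\beta)w-\operatorname{artanh}w-\beta wG,\qquad\chi=cw-\operatorname{artanh}w .$$

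The recursion $2(l+1)e_{l+1}=(2l+1)e_l$ gives $(1-\zeta)(rG-2\zeta G')+\zeta G=1$. Hence $G(1)=1$, $G'(1)=2m/3$, and
$$2\zeta\frac{d\phi}{d\zeta}=wS=r(\phi-\chi),\qquad\frac{d\phi}{dw}=-\frac{w^2S}{\zeta}.\tag{11}$$
By (11), the expression $s\phi=\xi qw-s\operatorname{artanh}w-q^rwG$ is stationary in $q$ at fixed $k$. So
$$d(s\phi)=qw\,d\xi-\operatorname{artanh}w\;ds.\tag{12}$$
This holds at fixed $k$, and therefore also along a moving critical point. On the branch $w\sim k/q$ at infinity, $\operatorname{Re}(s\phi)=\operatorname{Re}\theta+O(1/k)$.

The *principal* root $q$ is the one that tends to $0$ with $s$. Since
$$\beta=\eta(1+\beta)^r,\qquad\eta=s^{r-1}/\xi^r,$$
increasing $s$ is equivalent to moving $\xi$ radially inwards. For $s=1$, principal $q$ and $\xi^r\notin\mathbb R$, define
$$V(\xi)=\min\{\operatorname{Re}\chi(w):\ S(1-w^2)=0,\ \operatorname{Re}w>0\}.$$
This is the least of $m$ explicit critical values. The locus of [10] is the set where some critical value vanishes.

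**Theorem 3.** *Let $m\ge1$ and $\xi_c=r(r-1)^{-(r-1)/r}$.*

*(a) The support of $\mu$ is the closure of $\{\xi:\ \xi^r\notin\mathbb R,\ V(\xi)<0\}$.*

*(b) Along each ray from the origin, $V$ vanishes at most once, passing from negative to positive. Thus the support is star-shaped, it has no holes, and its boundary is given by the outermost branches of the locus.*

*(c) The support lies in $|\xi|\le\xi_c$. It meets $|\xi|=\xi_c$ exactly at the $2m+1$ points with $\xi^r=\xi_c^r$. At each of these points it has a corner of interior angle $2\pi/5$.*

In the original variables, with $t=0$ and only $d_m\ne0$, the corners lie to leading order at
$$(x-2iy)^{r}=-\Big(-\frac i2\Big)^me_m\,r^{r+1}\Big(\frac N{2m}\Big)^{2m}d_m .$$

### 3.2 Proof of Theorem 3

In Steps 1–4 we take $\xi^r\notin\mathbb R$, so that $\beta\notin\mathbb R$ for every root $q$. By conjugation we may assume $\operatorname{Im}\beta>0$.

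**Step 1. Four types of level set.** Put $h=\operatorname{Re}\phi$. Let $\mathcal D$ be the component of $\{h<0\}$ in the $w$-plane that contains the pole $w=1$. All other components are unbounded, by the minimum principle. For real $\nu\neq0$,
$$h(i\nu)=\operatorname{Im}\beta\cdot\nu\,(G(1+\nu^2)-1)\tag{13}$$
has the sign of $\nu$. So if $\mathcal D$ is bounded, its closure lies in $\{\operatorname{Re}w>0\}\cup\{0\}$.

Exactly one of the following holds.

- **(I)** $\mathcal D$ is unbounded.
- **(II)** $\mathcal D$ is bounded and $\partial\mathcal D$ contains no critical point of $\phi$.
- **(III)** $\mathcal D$ is bounded and $0$ is the only critical point on $\partial\mathcal D$.
- **(IV)** $\mathcal D$ is bounded and $\partial\mathcal D$ contains a critical point $w_0\ne0$.

Type I persists under small changes of $\beta$, because an unbounded component contains a sector at the pole $w=\infty$. Types II and III persist too. In those cases $\partial\mathcal D$ is a regular level curve away from $0$, where $\phi$ keeps a zero of exact order three. For $\beta=0$ we have $\phi=w-\operatorname{artanh}w$, which is of type III. Hence so is every small $\beta$.

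In type IV, two negative wedges at $w_0$ cannot both belong to $\mathcal D$. Otherwise a loop in $\mathcal D\cup\{w_0\}$ would enclose a positive wedge, contrary to the maximum principle in $\operatorname{Re}w>0$. So there is a path from $1$ to $\infty$ on which $h<0$ except at $w_0$. By (12), $sh$ decreases with $s$ near $w_0$. Therefore *type IV becomes type I when $s$ increases slightly*.

**Step 2. Relation to the genus of $\mathcal C$.** Suppose the type is III. Then $e^{2\phi}$ maps $\mathcal D$ conformally onto the unit disc. The corresponding set $\mathcal O$ in the $k$-plane is a Jordan domain, bounded by two arcs $\pm\Gamma$ that join $\pm iq$.

Label the arcs so that the continuation of $w$ from $\mathcal O$ to $\mathbb C\setminus\Gamma$ satisfies $w\sim k/q$. Put
$$f_2(k)=-s\,h(w(k)),\qquad f_1(k)=f_2(-k),\qquad f_3=-\min(f_1,f_2).$$
Then $f_1=f_2>0$ in $\mathcal O$, and $f_1=-f_2$ outside. Near each open arc, every component is harmonic or is the modulus of a harmonic function. The endpoints are removable by continuity. So $f$ solves $\mathrm P(\theta,s)$, with $\mathcal P=s^2w^2S^2$. In particular $H_1$ is holomorphic in $\xi$, and (10) shows that $\mu=0$ near $\xi$ when $s=1$.

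Conversely, suppose $\mathcal C$ has genus zero. Then $\sqrt{\mathcal P}$ is $w=(1+k^2/q^2)^{1/2}$ times a polynomial with value $s$ at $0$, for some $q\neq0$. Since $\sqrt{\mathcal P}=k\theta'+O(1/k)$, this polynomial is $\xi q-rq^rG$ once the sign of $q$ is chosen suitably. Evaluating at $0$ gives $\xi q-q^r=s$.

The set $\mathcal O=\{f_3<0\}\cup\{0\}$ is bounded, and it is connected by the minimum principle. On it, $2k\partial_kf_3=swS$ defines a branch of $w$ with $w(0)=1$.

The point $iq$ lies on $\partial\mathcal O$. Otherwise $f_1$ would be harmonic near it, and $\mathcal P$ would be a square there. Hence $f_3=sh(w)$, with no additive constant. It follows that $w(\mathcal O)=\mathcal D$ is bounded and $0\in\partial\mathcal D$. The type is therefore III or IV.

**Step 3. Monotonicity in $s$.** Suppose some root $q$ has type III at $s_1$, and continue it to smaller $s$. At the first loss of type III, the type could not be I or II, since these are open conditions. It could not be IV, by Step 1. So type III holds on all of $(0,s_1]$.

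For small $s$ the principal root also has type III. By Step 2 and uniqueness, the two roots give the same $\mathcal P$, and hence the same $q^2$. The equation $\xi q-q^r=s$ fixes the sign. So *only the principal root can have type III*.

For the principal root, $\arg\beta-r\arg(1+\beta)=\arg\eta\in(0,\pi)$. Thus
$$0<r\arg c<\arg\beta<\pi.\tag{14}$$
If $\arg\beta<\pi/2$, the sine rule gives
$$|1+\beta|=\frac{\sin\arg\beta}{\sin(\arg\beta-\arg c)}<\frac r{r-1}.$$
So $\operatorname{Re}\beta<1/(2m)$ in all cases. For $0<w<1$, convexity gives $0<1-G\le\frac{2m}3w^2$. Hence $h<w+w^3/3-\operatorname{artanh}w<0$ there. So $(0,1)\subset\mathcal D$, and type II is impossible.

The principal root therefore has type III exactly on an interval $(0,s_*)$. If $s_*$ is finite, the type at $s_*$ is IV.

**Step 4. No critical value vanishes in type III.** Suppose that $S=0$ and $h=0$ at a point $w_0$ with $\operatorname{Re}w_0>0$. Identify $\{\operatorname{Re}w>0\}$ with the $\zeta$-plane cut along $[1,\infty)$. The point $\zeta_0=1-w_0^2$ is not real. Put $\alpha=\arg\zeta_0\in(-\pi,\pi)$.

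Along the ray $\arg\zeta=\alpha$, (11) gives
$$2|\zeta|\frac{d}{d|\zeta|}\big(|\zeta|^{-r/2}h\big)=-r|\zeta|^{-r/2}\operatorname{Re}\chi,\tag{15}$$
and $\operatorname{Re}\chi=0$ at $\zeta_0$. Write
$$\frac{\operatorname{Re}\chi}{\operatorname{Re}w}=\operatorname{Re}c-\nu\operatorname{Im}c-B,\qquad\nu=\frac{\operatorname{Im}w}{\operatorname{Re}w},\qquad B=\frac{\operatorname{Re}\operatorname{artanh}w}{\operatorname{Re}w}.\tag{16}$$
By Appendix A, $|\nu|$ increases along the ray from $0$ to $\cot(|\alpha|/2)$. As a function of $|\nu|$, $B$ is strictly convex and decreases from $\infty$ to $0$. So (16) starts at $-\infty$. It is increasing if $\alpha>0$ and strictly concave if $\alpha<0$. In either case it has at most two zeros.

If $\zeta_0$ is the first zero, (15) shows that $h<0$ on the segment from $0$ to $\zeta_0$. So $w_0\in\partial\mathcal D$.

If $\zeta_0$ is the second zero, then $\alpha<0$ and (16) has a negative limit. This means $|\alpha|/2<\arg c$. By (15), $h$ is negative only on an initial segment of the ray, and it has an exact double zero at $\zeta_0$. So $\zeta_0$ is a nondegenerate saddle with a negative wedge in the sector $\alpha<\arg\zeta<0$.

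At infinity in this sector,
$$h\sim\frac{|\beta|}{re_m}|\zeta|^{r/2}\sin\big(\arg\beta+\tfrac r2\arg\zeta\big),$$
which is positive by (14). On the lower side of the cut, $h\ge0$ by (13). So the only boundary points of the sector with $h<0$ lie on the initial segment or on $[0,1)$, and both belong to $\mathcal D$. By the minimum principle, the wedge belongs to $\mathcal D$. Again $w_0\in\partial\mathcal D$.

Both cases contradict type III.

**Step 5. Positivity for $|\xi|\ge\xi_c$.** Now let $s=1$, take the principal root, and allow any argument of $\xi$. By Lagrange inversion, $\beta(\eta)$ has positive Taylor coefficients, and its series sums to $1/(2m)$ at $\eta=\xi_c^{-r}$. So $|\beta|\le1/(2m)$.

At a root of $S$ we have $rG-1=1/\beta$. The polynomial $rG-1$ has no constant term, and its other coefficients are positive with sum $2m$. Hence $|\zeta|\ge1$ and $2m|\beta|\ge|\zeta|^{-m}$. Also
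$$|c|^r=(1-1/r)^r|\beta||\xi|^r\ge2m|\beta|.$$
Therefore $|c|\ge|\zeta|^{-1/2}$. At every root with $\operatorname{Re}w>0$ this gives
$$|cw|\ge|w||\zeta|^{-1/2}=|\sinh(\operatorname{artanh}w)|>\operatorname{Re}\operatorname{artanh}w.\tag{17}$$

Fix $\rho\ge\xi_c$ and consider the compact set $\{(\xi,w):|\xi|=\rho,\ \operatorname{Re}w\ge0,\ S=0\}$. Where $\operatorname{Re}w=0$, $\beta$ is real and $\operatorname{Re}\chi=0$.

Suppose $\operatorname{Re}\chi\le0$ at some point of this set with $\operatorname{Re}w>0$. Then the minimum of $\operatorname{Re}\chi$ is attained at a point with $\operatorname{Re}w>0$. By (12), its derivative in $\arg\xi$ is $-\operatorname{Im}((1+\beta)w)$. So $cw$ is real at the minimum. It is positive, since $\operatorname{Re}c>0$ and $\operatorname{Re}w>0$. Then (17) gives $\operatorname{Re}\chi>0$, a contradiction.

Thus all critical values with $\operatorname{Re}w>0$ are positive for $|\xi|\ge\xi_c$.

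**Step 6. Conclusion.** Let $\xi^r\notin\mathbb R$. For every root $q$, each critical value $s\operatorname{Re}\chi$ with $\operatorname{Re}w>0$ is strictly decreasing in $s$, by (12). For the principal root these values are positive for small $s$, by Step 5. This proves the sign statement in (b). By Steps 3 and 4, the first of them vanishes at $s_*$. So type III holds at $s=1$ exactly when $V(\xi)>0$.

By Step 2, $\mu$ vanishes on $\{V>0\}$. The sets $\{V=0\}$ and $\{\xi^r\in\mathbb R\}$ have zero area, so they carry no mass by Theorem 2.

In $\{V<0\}$, genus zero requires type IV for some root $q$, by Steps 2 and 3. By monotonicity, this happens at only finitely many points of each ray. So the genus is positive on an open dense subset of $\{V<0\}$, and Theorem 2 gives a positive density there. This proves (a) and (b).

By Step 5 and continuity, the support lies in $|\xi|\le\xi_c$ and can meet the circle only where $\xi^r=\xi_c^r$. Near $\xi_c$, put $\varepsilon=1-2m\beta$. Then
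$$\xi-\xi_c\sim C_1\varepsilon^2,\qquad S=\varepsilon+C_2w^2+\cdots,\qquad C_1,C_2>0.$$
One critical point satisfies $w_0^2\sim-\varepsilon/C_2$, and (11) gives $\phi(w_0)\sim\frac2{15}C_2w_0^5$. With $\vartheta=\arg(\xi-\xi_c)\in(-\pi,\pi)$, this becomes
$$h(w_0)=C_3|\xi-\xi_c|^{5/4}\big(\sin\tfrac54|\vartheta|+o(1)\big),\qquad C_3>0.$$
The other $m-1$ critical values are positive nearby, by Step 5. The directions near $\vartheta=0$ lie outside the disc. So the support has the tangent sector $4\pi/5\le|\vartheta|\le\pi$ at $\xi_c$. Since $V$ depends only on $\xi^r$, this proves (c). ∎

## 4. Conclusions and discussions

We have determined the large-order form of the patterns that Wen and Yan observed for $N\le4$. Compared with earlier work, the results are as follows.

- The limiting distribution exists for any fixed finite number of excited parameters, with the order and the parameters growing together. The pattern theorems of [3–6] keep $N$ fixed. Our proof does not use the conjectured simplicity of the nonzero roots.
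- The same measure is the limiting zero distribution of the Adler–Moser polynomials, and Theorem 2 gives its density. Within the Yablonskii–Vorob'ev hierarchy, the interior had been described for $m=1$ [8, 9].
- For every $m$, Theorem 3 selects the boundary branches of the locus in [10], excludes holes, and proves that the vertices belong to the pattern and are its farthest points.

These statements concern the macroscopic distribution. They do not by themselves exclude $o(N^2)$ lumps outside the support, and they do not describe the local lattice of lumps.

## Appendix A. Convexity of $B$

By conjugation, take $\alpha\in(-\pi,0)$. Write $w=(1+i\nu)/\varpi$ with $\varpi>0$. The condition $\arg(1-w^2)=\alpha$ becomes
$$\varpi^2=1-\nu^2-2\nu\cot\alpha,\qquad0<\nu<\cot(|\alpha|/2).$$
Put $b=\operatorname{Re}\operatorname{artanh}w$, so that $B=b\varpi$. Along the ray, the operator $2|\zeta|\,d/d|\zeta|$ sends $\nu$ to $2\nu/|w|^2$ and $b$ to $-\operatorname{Re}w/|w|^2$. Hence $\nu$ increases, and $db/d\nu=-1/(2\nu\varpi)$.

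Using $\varpi''=-1/(\varpi^3\sin^2\alpha)$, we find
$$\varpi^3B''=\frac{\varpi(1-\nu\cot\alpha)}{2\nu^2}-\frac b{\sin^2\alpha},\qquad(\varpi^3B'')'=-\frac{\varpi}{\nu^3}<0.$$
Both $\varpi$ and $b$ vanish at the right endpoint, so $B''>0$. Since $B$ is positive and tends to $0$ at that endpoint, it is decreasing. Finally, $B\to\infty$ as $\nu\to0$.

## References

1. P. Dubard, V. B. Matveev, Multi-rogue waves solutions: from the NLS to the KP-I equation, Nonlinearity 26 (2013) R93.
2. X.-Y. Wen, Z. Yan, Higher-order rational solitons and rogue-like wave solutions of the (2+1)-dimensional nonlinear fluid mechanics equations, Commun. Nonlinear Sci. Numer. Simul. 43 (2017) 311.
3. B. Yang, J. Yang, Rogue wave patterns in the nonlinear Schrödinger equation, arXiv:2101.00383.
4. B. Yang, J. Yang, Pattern transformation in higher-order lumps of the Kadomtsev–Petviashvili I equation, arXiv:2110.00953.
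5. J. Dong, L. Ling, X. Zhang, Kadomtsev–Petviashvili equation: one-constraint method and lump pattern, arXiv:2108.09715.
6. B. Yang, J. Yang, Rogue-wave and lump patterns associated with the third Painlevé equation, arXiv:2604.23275, and references therein.
7. P. A. Clarkson, E. L. Mansfield, The second Painlevé equation, its hierarchy and associated special polynomials, Nonlinearity 16 (2003) R1.
8. R. J. Buckingham, P. D. Miller, Large-degree asymptotics of rational Painlevé-II functions. I, arXiv:1310.2276.
9. M. Bertola, T. Bothner, Zeros of large degree Vorob'ev–Yablonski polynomials via a Hankel determinant identity, arXiv:1401.1408.
10. F. Balogh, M. Bertola, T. Bothner, Hankel determinant approach to generalized Vorob'ev–Yablonski polynomials and their roots, arXiv:1504.00440.
11. D. Bilman, P. D. Miller, Extreme superposition: high-order fundamental rogue waves in the far-field regime, arXiv:2103.00337.
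12. A. Eremenko, M. Sodin, The value distribution of meromorphic functions and meromorphic curves from the point of view of potential theory, St. Petersburg Math. J. 3 (1992) 109.
13. L. Katzarkov, A. Noll, P. Pandit, C. Simpson, Harmonic maps to buildings and singular perturbation theory, arXiv:1311.7101.
14. M. Conti, S. Terracini, G. Verzini, A variational problem for the spatial segregation of reaction-diffusion systems, Indiana Univ. Math. J. 54 (2005) 779.
15. K. Wang, Z. Zhang, Some new results in competing systems with many species, Ann. Inst. H. Poincaré Anal. Non Linéaire 27 (2010) 739.
16. F. Lanzara, E. Montefusco, V. Nesi, E. Spadaro, Generic configurations in 2D strongly competing systems, arXiv:2411.19867.
17. B. Guo, L. Ling, Q. P. Liu, Nonlinear Schrödinger equation: generalized Darboux transformation and rogue wave solutions, Phys. Rev. E 85 (2012) 026607.
18. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
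19. M. Adler, J. Moser, On a class of polynomials connected with the Korteweg–de Vries equation, Commun. Math. Phys. 61 (1978) 1.
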